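\documentclass[12pt]{iopart}
\expandafter\let\csname equation*\endcsname\relax
\expandafter\let\csname endequation*\endcsname\relax
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Sensitivity Limits for a Calibration-Free Gravitational Redshift Measurement with China's Lunar Exploration Project}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{indented}
\item[] 
\end{indented}

\begin{abstract}
The gravitational redshift probes the least accurately verified part of the Einstein Equivalence Principle. For the hydrogen maser of China's Lunar Exploration Project (CLEP), Qin et al.\ forecast a test with uncertainty $3.7\times10^{-6}$ in 60 days, provided that the frequency offset and drift of the maser are known. In this paper we remove that condition and lower the uncertainty, by making the transfer to the Moon part of the measurement. With the same white frequency noise, one ground station and arbitrary unknown offset and drift, six time comparisons in 60 days give a statistical uncertainty of $1.8\times10^{-6}$. We prove that no fixed Keplerian ellipse reaches this value with the same clocks and duration. A second flight plan, which needs wider tracking coverage, gives $2.5\times10^{-6}$ for every mixture of flicker and random-walk noise compatible with the specified daily stability. Neither plan increases the velocity increment of the transfer. A sharp variational inequality and a companion bound for coloured noise show that each plan is within 14\% of the optimum over all minimum-fuel departure schedules and all unbiased estimators. All results are analytical, and tolerances on systematic errors are given separately.
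\end{abstract}

\vspace{2pc}\noindent{\it Keywords}: gravitational redshift, deep space clocks, frequency offset and drift, lunar transfer

\section{Introduction}

General relativity (GR) rests on the Einstein Equivalence Principle, which combines the universality of free fall, local Lorentz invariance and local position invariance \cite{will}. The last of these implies that all clocks undergo the same gravitational redshift, and a departure from this prediction is measured by a parameter $\alpha$. Gravity Probe A constrained $\alpha$ at the level of $1.4\times10^{-4}$ \cite{gpa}, and the eccentric Galileo satellites reached $2.5\times10^{-5}$ \cite{delva18,herrmann}. On the ground, optical clocks have recently reached $4.6\times10^{-5}$ \cite{nosske}. A few parts in $10^{6}$ are expected from ACES \cite{savalle} and from the laser link of the China Space Station \cite{xu}. Much smaller uncertainties are forecast for future optical clocks in space \cite{focos,qin25}.

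Qin et al.\ \cite{qin} studied a test with the passive hydrogen maser of China's Lunar Exploration Project (CLEP) in a distant retrograde orbit (DRO) of the Moon. Their simulation gave $3.7\times10^{-6}$ in 60 days. It assumed that the frequency offset and drift of the maser are known, and they left this calibration as an open difficulty. As possible remedies they suggested several ground stations or a more accurate clock. The measurement since made with the DRO-A satellite gave $(8.74\pm4.17)\times10^{-3}$ \cite{dro}.

It is well known that a varying potential separates the redshift from a clock offset. This principle underlies tests on eccentric orbits \cite{delva15,nunes} and on interplanetary trajectories \cite{krisher,veritas}, as well as a proposal to compare a departing clock with one still in Earth orbit \cite{sage}. The work closest to ours is that of Litvinov and Pilipenko \cite{lp}. They minimized the Cram\'er--Rao bound numerically over a family of pairs of Keplerian orbits, with an unknown offset and no drift. We are not aware of an earlier optimization that allows the orbit to change during the measurement.

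In this paper we treat that problem for a lunar mission, with both offset and drift unknown. We construct explicit estimators that improve on the forecast of \cite{qin} without calibration, and we derive lower bounds that nearly match them. All comparisons between orbits are made at equal clock noise and duration. Sec.~\ref{model} defines the experiment. Sec.~\ref{dcs} treats the observable and its errors. Sec.~\ref{est} derives the attainable uncertainties and the lower bounds, and Sec.~\ref{concl} concludes.

\section{Gravitational redshift and comparison of uncalibrated clocks}\label{model}

In the geocentric non-rotating frame, the rate of a clock is, to order $c^{-2}$,
\begin{equation}\label{rate}
\frac{d\tau}{dt}=1-\frac{1}{c^2}\left(\Phi+\frac{v^2}{2}\right)-\alpha\frac{U_E}{c^2}.
\end{equation}
Here $U_E>0$ is the potential of the Earth, and $\Phi$ is the sum of $U_E$ and the full tidal potentials of the Moon and the Sun. Violations sourced by these two bodies \cite{wolf} are discussed in Sec.~\ref{other}.

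We take a minimum geocentric distance $r_0=6878$ km, which is an altitude of 500 km, and define
\begin{equation}
u_0=\frac{GM}{c^2r_0}=6.448\times10^{-10},\qquad
t_0=\sqrt{\frac{r_0^3}{GM}}=903.5~{\rm s},\qquad
z(t)=\frac{r_0}{r(t)}.
\end{equation}
After the GR prediction is subtracted, the fractional frequency difference between the satellite and the ground is
\begin{equation}\label{y}
y(t)=\alpha\,[u_g-u_0z(t)]+b_0+b_1t+n(t),\qquad 0\le t\le T.
\end{equation}
The constant $u_g=6.96\times10^{-10}$ is $U_E/c^2$ at the station, $b_0$ and $b_1$ are the unknown offset and drift, and $n$ is zero-mean Gaussian clock noise. The clocks are assumed to run throughout the session, including manoeuvres, with the same $b_0$ and $b_1$. We evaluate sensitivities for a point-mass Earth, Keplerian arcs and impulsive burns. In a data analysis, $u_0z$ would be computed from the actual orbit and geopotential.

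The remaining parameters follow \cite{qin}. The duration is $T=60$ days. On the DRO, $2.8\times10^8~{\rm m}\le r\le4.8\times10^8$ m, so that
\begin{equation}\label{zdro}
z\le z_D=0.0246,\qquad |z-0.0194|\le\rho_0=0.0052 .
\end{equation}
Each maser has white frequency noise with Allan deviation $5\times10^{-13}/\sqrt{\tau}$, with $\tau$ in seconds. We count the noise of both masers, so their difference has the coefficient $\sigma=\sqrt2\times5\times10^{-13}~{\rm s}^{1/2}$. A noiseless ground clock would divide the space--ground uncertainties by $\sqrt2$. It is convenient to write every uncertainty in terms of an efficiency $Q$,
\begin{equation}\label{Q}
\sigma_\alpha=\frac{\sigma_0}{\sqrt Q},\qquad \sigma_0=\frac{\sigma}{u_0\sqrt T}=4.816\times10^{-7}.
\end{equation}

We next specify the departure schedules. The quantity $[v^2+2GM(1/r_0-1/r)]^{1/2}$ is conserved in free flight. For $r\ge r_0$, an impulse $\Delta\bm v$ increases it by at most $|\Delta\bm v|$, with equality only for a burn along the velocity at $r=r_0$. This is the classical Oberth effect. The cheapest ways to raise the energy from that of the circular parking orbit to that of a translunar ellipse are therefore the sequences of prograde perigee burns. They all cost the same, about 3.1 km/s, however many revolutions are spent on the intermediate ellipses.

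Accordingly, a \emph{minimum-fuel schedule} is a sequence of ellipses with perigee $r_0$, nondecreasing eccentricity and apogee at most $4.8\times10^8$ m, joined at perigee. The last ellipse may be followed, from its apogee, by a stay on the DRO. The session starts and ends at an apsis or on the DRO, and every point of the parking circle counts as an apsis.

\section{Doppler Cancellation Scheme in the time domain}\label{dcs}

\subsection{Measurement of the clock phase}

Let a time-coded signal leave the station at $t_1$. The satellite returns it at $t_2$ together with the reading of its clock, and it arrives back at $t_3$. The three readings give
\begin{equation}
\mathcal D=\tau_s(t_2)-\tfrac12\,[\tau_g(t_1)+\tau_g(t_3)].
\end{equation}
Its derivative with respect to the reception time is
\begin{equation}
\frac{d\mathcal D}{d\tau_g(t_3)}=\left[\frac{d\tau_s(t_2)}{d\tau_g(t_3)}-1\right]-\frac12\left[\frac{d\tau_g(t_1)}{d\tau_g(t_3)}-1\right].
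\end{equation}
This is the one-way shift minus half the two-way shift, which is the Doppler cancellation observable of \cite{gpa,qin}. The quantity $\mathcal D$ itself is the standard observable of two-way time transfer \cite{blanchet}. Apart from atmospheric and instrumental asymmetries and higher-order corrections,
\begin{equation}\label{sagnac}
\mathcal D=\tau_s(t_2)-\tau_g(t_2)+\frac{(\bm r_s-\bm r_g)\cdot\bm v_g}{c^2}.
\end{equation}

Let $x(t)$ be $\mathcal D$ minus its GR prediction, so that $\dot x=y$. Two values of $x$ give the mean of $y$ between them, even if the satellite is out of sight in the meantime. Phase data are used in this way to bridge the gaps of ACES \cite{savalle}. Link errors are left out of the statistical model, and their effect is bounded in Sec.~\ref{other}.

\subsection{Orbit error}\label{orbit}

Position and velocity errors largely cancel in a computed proper time \cite{duchayne}. We need this fact for an orbit with burns. Let the true motion obey $\dot{\bm v}_s=\nabla\Phi+\bm a$, where $\bm a$ is the non-gravitational acceleration, and let the ephemeris be wrong by $\bm\xi(t)$. We apply Taylor's formula to Eq.~(\ref{rate}), integrate $\bm v_s\cdot\dot{\bm\xi}$ by parts and include the last term of Eq.~(\ref{sagnac}). Up to a constant, the error in $x$ is
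\begin{equation}\label{od}
c^2\delta x=(\bm v_s-\bm v_g)\cdot\bm\xi+\int^t\left[-\bm a\cdot\bm\xi+\tfrac12|\dot{\bm\xi}|^2+\tfrac12\,\xi^i\xi^j\partial_i\partial_j\Phi\right]dt',
\end{equation}
where the second derivatives are taken at an intermediate point.

We adopt the errors of 10 km and 0.1 m/s assumed in \cite{qin}. Closer to the Earth we also require $|\bm\xi|\le3.6\times10^{-5}r$, which is about 250 m in the parking orbit. Suppose that $|\bm a|\le10^{-6}~{\rm m/s^2}$ between burns and that the Moon is at least $7\times10^7$ m away. The integrand is then below $0.1~{\rm m^2/s^2}$, which corresponds to a negligible frequency error of less than $1.2\times10^{-18}$.

The first term of Eq.~(\ref{od}) does not accumulate. It contributes at most 23 ps in the parking orbit, and at most 270 ps on the DRO for relative speeds up to 2.4 km/s. The translunar injection adds a step of at most 9 ps. A DRO insertion of up to 1 km/s adds at most 112 ps.

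\subsection{Clock error}\label{clock}

We take the one-sided spectrum $S(f)=h_0+h_{-1}/f+h_{-2}/f^2$, with $h_0=2\sigma^2$, and consider two cases. In the \emph{white model}, $h_{-1}=h_{-2}=0$. This is the stability law stated for the forecast of \cite{qin}, to which Eq.~(\ref{y}) adds an arbitrary drift. In the \emph{coloured model}, $h_{-1}$ and $h_{-2}$ are any nonnegative numbers compatible with the specified daily stability of $2\times10^{-15}$ per maser. With $D=86400$ s, the Allan variance formula \cite{barnes} turns this condition into
\begin{equation}\label{env}
2\ln2\;h_{-1}+\frac{2\pi^2}{3}Dh_{-2}\le 2(2\times10^{-15})^2-\frac{h_0}{2D}=0.3824\,\frac{h_0}{2D}.
\end{equation}
The two extreme cases are $h_{-1}/h_0=0.138/D$ and $h_{-2}/h_0=0.0291/D^2$. It follows that
\begin{equation}\label{Sbound}
S(f)\le h_0\left(1+\frac{0.138}{fD}\right)\qquad{\rm for}\ f\ge1/D .
\end{equation}

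Eq.~(\ref{y}) is a linear Gaussian model, so for any set of comparisons its minimum-variance unbiased estimator is linear \cite{kay}. Every linear unbiased estimator has the form
\begin{equation}\label{estimator}
\hat\alpha=-\frac{\int k\,y\,dt}{u_0\,g},\qquad g=\int k\,z\,dt,\qquad \int k\,dt=\int t\,k\,dt=0 .
\end{equation}
The weight $k(t)$ is constant between successive comparisons, and continuous tracking is a limiting case. Integrals run over the session, and we write $\|k\|^2=\int k^2dt$.

Let $K(t)=\int_0^tk\,dt'$, which vanishes at both ends, and define $f_k=\|k\|/(2\pi\|K\|)$. By Parseval's theorem, the Fourier transform $\tilde k$ satisfies
\begin{equation}
\int_0^\infty|\tilde k|^2df=\frac{\|k\|^2}{2},\qquad
\int_0^\infty\frac{|\tilde k|^2}{f^2}df=\frac{\|k\|^2}{2f_k^2}.
\end{equation}
The Cauchy--Schwarz inequality then gives $\int_0^\infty|\tilde k|^2f^{-1}df\le\|k\|^2/(2f_k)$. The variance of $\int kn\,dt$ is $\int_0^\infty S|\tilde k|^2df$, so the estimator has efficiency
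\begin{equation}\label{ach}
Q\ge\frac{g^2}{T\|k\|^2}\,\frac{h_0}{S(f_k)},
\end{equation}
with equality when $h_{-1}=0$.

We also need bounds in the opposite direction. For any linear function $\ell(t)$ we have $g=\int k(z-\ell)\,dt$. In the white model, every unbiased estimator therefore obeys
\begin{equation}\label{convw}
Q\le\frac{\|z-\ell\|^2}{T}.
\end{equation}

The coloured model contains the case with $h_{-1}=0$ and equality in Eq.~(\ref{env}). The variance of $\int kn\,dt$ is then $\sigma^2(\|k\|^2+\|K\|^2/\tau_c^2)$, where $\tau_c=D/\sqrt{3\times0.3824}=8.07\times10^4$ s. For any differentiable function $q(t)$, integration by parts gives $g=\int k(z-q)\,dt-\int K\dot q\,dt$. By the Cauchy--Schwarz inequality, every unbiased estimator obeys, for this noise,
\begin{equation}\label{convc}
Q\le\frac{\|z-q\|^2+\tau_c^2\|\dot q\|^2}{T}.
\end{equation}

\section{Estimation of test of gravitational redshift}\label{est}

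\subsection{Distant retrograde orbit}

We first keep the assumption of \cite{qin} that $b_0$ and $b_1$ are known. Two comparisons, at $t=0$ and $t=T$, give the mean of $y$ with uncertainty $\sigma/\sqrt T$ in the white model. On the DRO the signal $u_g-u_0z$ lies between $6.8\times10^{-10}$ and $6.9\times10^{-10}$. These two comparisons thus give $\sigma_\alpha\le4.6\times10^{-7}$, eight times below the forecast of \cite{qin}. No unbiased estimator does better than $\sigma/\|u_g-u_0z\|\ge4.5\times10^{-7}$. The orbit errors of Sec.~\ref{orbit} bias the result by less than $1.6\times10^{-7}$.

From now on $b_0$ and $b_1$ are unknown. For a session spent entirely on the DRO, Eqs.~(\ref{zdro}) and (\ref{convw}) give $Q\le\rho_0^2$, that is,
\begin{equation}\label{nogo}
\sigma_\alpha\ge9\times10^{-5}.
\end{equation}
Additional stations cannot remove this limit. Even with noiseless ground clocks and continuous tracking, all stations record the same function $y(t)$ up to a constant, and the bound falls only by $\sqrt2$. Differences between stations do not involve the onboard clock and form a separate experiment. A more sensitive test must therefore use data taken closer to the Earth.

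\subsection{Fixed Keplerian orbits}

Consider an ellipse with perigee $r_0$ and eccentricity $e$, and put $m=1-e$. In terms of the eccentric anomaly $E$,
\begin{equation}
z=\frac{m}{1-e\cos E},\qquad dt=t_0m^{-3/2}(1-e\cos E)\,dE .
\end{equation}
The period is $P=2\pi t_0m^{-3/2}$, and the mean of $z$ between consecutive apsides is $m$. The oscillating part of $z$ is a total derivative,
\begin{equation}\label{W}
w=z-m=\dot W,\qquad W=\frac{t_0\,e\sin E}{\sqrt m}.
\end{equation}
Since $\int_0^\pi dE/(1-e\cos E)=\pi/\sqrt{1-e^2}$, the mean of $w^2$ between apsides is
\begin{equation}\label{V}
V(m)=m^2\left(\frac1{\sqrt{1-e^2}}-1\right)=\frac{2\zeta^3(1-\zeta)^2}{(1+\zeta^2)^2},\qquad
\zeta=\sqrt{\frac{1-e}{1+e}} .
\end{equation}
The logarithmic derivative $3/\zeta-2/(1-\zeta)-4\zeta/(1+\zeta^2)$ decreases strictly on $(0,1)$. Hence $V$ has a unique maximum, located at the root $\zeta=0.51839$ of $\zeta^3+\zeta^2+5\zeta=3$. At this maximum,
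\begin{equation}\label{estar}
e_*=0.5764,\qquad V_*=0.04015,\qquad P_*=2.059\times10^4~{\rm s}.
\end{equation}
Substituting $m=2\zeta^2/(1+\zeta^2)$ also gives a bound needed later,
\begin{equation}\label{kappa}
\frac{V(m)}{m(1-m)}=3-(1+\zeta)-\frac{2}{1+\zeta}\le\kappa,\qquad \kappa=3-2\sqrt2 .
\end{equation}

One revolution contributes $VP=2\pi t_0(1-\sqrt{1-e^2})/\sqrt{1+e}\le\sqrt2\pi t_0$ to $\|w\|^2$. Whatever the initial phase, we thus have $\|w\|^2\le V_*T+\sqrt2\pi t_0<0.041\,T$. Raising the perigee by a factor $\lambda$ multiplies these two terms by $\lambda^{-2}$ and $\lambda^{-1/2}$. Eq.~(\ref{convw}) with constant $\ell$ now shows that every fixed ellipse with perigee at least $r_0$ has
\begin{equation}\label{kepler}
Q<0.041,\qquad \sigma_\alpha>2.37\times10^{-6}.
\end{equation}
For two masers on any two such ellipses, compared with each other, the signal is the difference of the two functions $z$. The triangle inequality gives
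\begin{equation}\label{kepler2}
Q<0.164,\qquad\sigma_\alpha>1.18\times10^{-6}.
\end{equation}
This bound holds over all twelve orbital elements, and so includes the family searched in \cite{lp}.

\subsection{Parking orbit followed by a direct transfer}\label{park}

Let $\theta=T/5=12$ days, and let the station measure $x_j=x(j\theta)$ for $j=0,\dots,5$. The satellite stays in the parking orbit until the comparison at $t=\theta$. Within one further revolution it is injected into a translunar ellipse. Once it has passed $r=2.8\times10^8$ m it remains beyond that distance and joins the DRO.

On the five intervals we choose $k=(1,-1,-\frac12,0,\frac12)/\theta$. Eq.~(\ref{estimator}) becomes
\begin{equation}\label{six}
\hat\alpha=\frac{2x_0-4x_1+x_2+x_3+x_4-x_5}{2\,g\,u_0\,\theta}.
\end{equation}
The numerator vanishes for $x_j=1$, $j$ and $j^2$. The initial time difference, the frequency offset and the drift therefore cancel exactly. The norm of the weight is given by $T\|k\|^2=25/2$.

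It remains to bound $g$. The translunar ellipse has $m\ge0.0282$. The last parking revolution and the outbound half ellipse contribute to $\int z\,dt$ at most
\begin{equation}
2\pi t_0+\frac{\pi t_0}{\sqrt m}\le I=2.26\times10^4~{\rm s}.
\end{equation}
At later times $0<z\le z_D$. Consequently $g\ge1-I/\theta-\frac32z_D>0.941$, and in the white model Eq.~(\ref{ach}) gives
\begin{equation}\label{main}
\sigma_\alpha\le\frac{\sqrt{25/2}}{0.941}\,\sigma_0=1.81\times10^{-6}.
\end{equation}
This is half the forecast of \cite{qin}, with no calibration. It is also below the limit (\ref{kepler}) for every fixed ellipse.

The comparisons at lunar distance need not be equally spaced, which matters for a station with an elevation cutoff. Let the intervals after $t=\theta$ have lengths $d_jT$ and midpoints $c_jT$. Keep $k=5/T$ on the parking interval, and on the others take
\begin{equation}
Tk=-\frac54+\frac{c_j-3/5}{2\Sigma},\qquad
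\Sigma=\sum_jd_j\left(c_j-\tfrac35\right)^2=\frac{(4/5)^3-\sum_jd_j^3}{12}.
\end{equation}
This weight satisfies Eq.~(\ref{estimator}) and has $T\|k\|^2=25/4+1/(4\Sigma)$. If no interval exceeds 20 days, then $\sum d_j^3\le4/45$, so $T\|k\|^2\le13.35$ and $T|k|\le6.93$. The negative part of $k$ has integral at most $(1+\sqrt{0.8\times8.35})/2<1.8$, by the Cauchy--Schwarz inequality. Hence $g\ge1-6.93I/T-1.8z_D>0.925$ and $\sigma_\alpha\le1.91\times10^{-6}$.

The same idea applies to two satellites whose masers are compared with each other at $t=0$, $T/4$, $3T/4$ and $T$. Both start in parking orbits. One leaves within a revolution after $T/4$, and the other within a revolution after $3T/4$. We take $k=2/T$ on the middle half of the session and $k=-2/T$ elsewhere, which cancels offset and drift. Then $T\|k\|^2=4$ and $|g|\ge1-4I/T-\frac32z_D>0.945$, so that
\begin{equation}\label{twin}
\sigma_\alpha\le1.02\times10^{-6}.
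\end{equation}
This is below the limit (\ref{kepler2}) for every pair of fixed ellipses.

These gains require clocks that remain stable for weeks. For Eq.~(\ref{six}) one finds $\|K\|^2=13\theta/12$ and $f_k>1.2/T$, so coloured noise multiplies the bound (\ref{main}) by at most $[S(1.2/T)/h_0]^{1/2}$. With $h_{-2}=0$, the result stays below $3.7\times10^{-6}$ for a flicker floor of up to $7\times10^{-16}$ per maser. The daily specification does not guarantee such a floor, so we give a second plan.

\subsection{Holding orbit and coloured noise}\label{hold}

We now split the injection into two perigee burns. Between them, the satellite makes 251 revolutions on the ellipse (\ref{estar}), which takes $0.9969\,T$. We assume tracking coverage of this orbit, referred to a single ground maser, and take $k=w$ during these revolutions and $k=0$ otherwise.

Here $K=W$, which vanishes at perigee and has zero mean over each revolution. Offset and drift therefore cancel on every revolution separately. Wirtinger's inequality gives $\|W\|\le P_*\|w\|/(2\pi)$, so $f_k\ge1/P_*$. Since $g=\|k\|^2=251P_*V_*$, Eqs.~(\ref{Sbound}) and (\ref{ach}) yield
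\begin{equation}\label{robust}
Q\ge\frac{251P_*V_*/T}{1+0.138P_*/D}>0.0387,\qquad \sigma_\alpha\le2.45\times10^{-6}.
\end{equation}
This holds for every spectrum in the coloured model, with an estimator that does not depend on the spectrum.

Two comparisons per revolution, at $E=\pm\pi/3$, and one at each end are nearly as good. We replace $w$ by its mean on each arc, which preserves the two properties of $K$ used above. In Eq.~(\ref{robust}), $V_*$ is then replaced by $m^2e^2\sin^2E/[\mu(\pi-\mu)]>0.0314$, where $E=\pi/3$ and $\mu=E-e\sin E$. This gives $\sigma_\alpha\le2.8\times10^{-6}$.

\subsection{Limits for all minimum-fuel schedules}\label{limits}

A general schedule draws information both from the oscillation on each ellipse and from the fall of the mean potential. For any minimum-fuel schedule we write
\begin{equation}
z=m+w+\rho .
\end{equation}
On the ellipses, $m$ and $w$ are as in Eq.~(\ref{W}) and $\rho=0$. On the DRO, $m=0.0194$, $w=W=0$ and $|\rho|\le\rho_0$. The function $m(t)$ is nonincreasing, with values in $[0,1]$. The function $W$ vanishes at every burn and at both ends of the session, and $|W|\le W_0=5.3\times10^3$ s because $m\ge0.0282$ on every ellipse. For any differentiable $q$ it follows that
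\begin{equation}\label{cross}
\|w\|^2\le\int V(m)\,dt,\qquad
\left|\int w\,(m-q)\,dt\right|=\left|\int W\dot q\,dt\right|\le W_0\int|\dot q|\,dt .
\end{equation}

We first treat the white model. Let $\ell$ be the least-squares line of $m$. We shall prove that every nonincreasing $m$ with values in $[0,1]$ satisfies
\begin{equation}\label{twelve}
\|m-\ell\|^2+\int V(m)\,dt\le\frac T{12}.
\end{equation}

For the proof we scale time so that $T=1$. Let $\chi_s(t)$ equal 1 for $t<s$ and 0 otherwise. For $0\le\lambda\le1$, let $s(\lambda)$ be the length of the set on which $m>\lambda$. Then $m=\int_0^1\chi_{s(\lambda)}d\lambda$ almost everywhere. We write $s=s(\lambda)$ and $s'=s(\lambda')$, and denote the uniform average over $\lambda$ and $\lambda'$ by angle brackets.

The functions 1 and $\sqrt3(1-2t)$ are an orthonormal basis of the linear functions. After their linear parts are removed, $\chi_s$ and $\chi_{s'}$ thus have the scalar product
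\begin{equation}
G(s,s')=\min(s,s')-ss'-3s(1-s)s'(1-s').
\end{equation}
Hence $\|m-\ell\|^2=\langle G\rangle$. With $\delta=|s-s'|$, we also have $\int m(1-m)\,dt=\langle s-\min(s,s')\rangle=\langle\delta\rangle/2$. By Eq.~(\ref{kappa}), the left side of Eq.~(\ref{twelve}) is at most $\langle F\rangle$, where $F=G+\kappa\delta/2$.

Suppose $s\le s'$ and put $p=s(1-s')\ge0$. Then $(1-s)s'=\delta+p$ and $G=p(1-3\delta-3p)$. Maximizing over $p$ gives
\begin{equation}
F\le H(\delta)=\frac{[\max(1-3\delta,0)]^2}{12}+\frac{\kappa\delta}{2}.
\end{equation}
This function slightly exceeds $1/12$ near $\delta=1$, so a correction is needed. Let $\varphi$ equal $1$ on $[0,0.1]$, $-1$ on $[0.9,1]$ and 0 elsewhere, and let $\gamma=\kappa/2-1/12$, so that $0<\gamma<0.0025$. We claim that
\begin{equation}\label{point}
F(s,s')+\gamma\,\varphi(s)\varphi(s')\le\frac1{12}.
\end{equation}
There are three cases.
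\begin{enumerate}
\item If $\varphi(s)\varphi(s')=0$, then $\delta\le0.9$. The function $H$ is convex, with $H(0)=1/12$ and $H(0.9)=0.45\kappa<1/12$. Hence $F\le1/12$.
\item If $\varphi(s)\varphi(s')=-1$, then $\delta\ge0.8$, and $F\le\kappa/2=1/12+\gamma$.
\item If $\varphi(s)\varphi(s')=1$, then $\delta\le0.1$, and both $s(1-s)$ and $s'(1-s')$ are at most $0.09$. Thus $G(s,s)$ and $G(s',s')$ are at most $0.09\times0.73=0.0657$, and so is $G(s,s')$ by the Cauchy--Schwarz inequality. The left side of Eq.~(\ref{point}) is below $0.0657+0.0086+0.0025<1/12$.
\end{enumerate}
Averaging Eq.~(\ref{point}) gives $\langle F\rangle\le1/12-\gamma\langle\varphi\rangle^2$, which proves Eq.~(\ref{twelve}).

Equality holds for the single step $m=\chi_s$ with $s(1-s)=1/6$, for instance $s=(3-\sqrt3)/6$. In the idealization of Eq.~(\ref{twelve}), a single departure on day 12.7 is therefore optimal, and no intermediate ellipse improves on it. Its efficiency $1/12$ is 2.08 times the Keplerian maximum $V_*$.

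We now restore the remaining terms. The total fall of the line $\ell$ is $6\langle s(1-s)\rangle\le3/2$. Eqs.~(\ref{cross}) and (\ref{twelve}) give $\|m+w-\ell\|^2\le T/12+3W_0$. By Eq.~(\ref{convw}) and the triangle inequality, every schedule and every unbiased estimator satisfy
\begin{equation}\label{lowerw}
\sqrt Q\le\sqrt{\frac1{12}+\frac{3W_0}{T}}+\rho_0<0.2992,\qquad \sigma_\alpha>1.60\times10^{-6}.
\end{equation}

For the coloured model we use Eq.~(\ref{convc}). We extend $m$ by its end values outside the session, and let $q$ be its convolution with $\exp(-|t|/\tau_c)/(2\tau_c)$. For a unit step at $t=0$, both $|m-q|$ and $\tau_c|\dot q|$ equal $\frac12\exp(-|t|/\tau_c)$. A general $m$ is a constant minus a sum of steps whose heights are positive and total at most 1. The triangle inequality therefore gives
\begin{equation}
\|m-q\|^2+\tau_c^2\|\dot q\|^2\le\frac{\tau_c}{2},\qquad
\int|\dot q|\,dt\le1,\qquad \int|m-q|\,dt\le\tau_c .
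\end{equation}
Moreover $\|w+\rho\|^2\le V_*T$, because $w$ and $\rho$ have disjoint supports and $\rho_0^2<V_*$. We expand $\|z-q\|^2$ and bound the two cross terms with these relations and Eq.~(\ref{cross}). For the random-walk spectrum of Eq.~(\ref{convc}), every schedule and every unbiased estimator then satisfy
\begin{equation}\label{lowerc}
Q\le V_*+\frac{\tau_c/2+2W_0+2\rho_0\tau_c}{T}<0.05015,\qquad\sigma_\alpha>2.15\times10^{-6}.
\end{equation}

The results (\ref{main}) and (\ref{robust}) exceed the limits (\ref{lowerw}) and (\ref{lowerc}) by less than 14\%. Table~\ref{tab} collects the values.

\begin{table}[t]
\centering
\caption{\label{tab}Statistical uncertainty of $\alpha$ after 60 days with two CLEP masers, in units of $10^{-6}$. ``Known'' and ``unknown'' refer to the offset and drift. The first row is the simulation result of \cite{qin}. The row marked ``coloured'' is the worst case allowed by Eq.~(\ref{env}), and the other rows use the white model.}
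\begin{tabular}{llcc}
\hline
Configuration & Calibration & Lower bound & Attained\\
\hline
DRO, forecast of \cite{qin} & known & -- & 3.7\\
DRO, two time comparisons & known & 0.45 & 0.46\\
DRO only & unknown & 90 & --\\
Any fixed ellipse & unknown & 2.37 & --\\
Minimum-fuel schedule & unknown & 1.60 & 1.81\\
Minimum-fuel schedule, coloured & unknown & 2.15 & 2.45\\
Two satellites, any fixed ellipses & unknown & 1.18 & --\\
Two satellites, staggered departures & unknown & -- & 1.02\\
\hline
\end{tabular}
\end{table}

\subsection{Other influences}\label{other}

Table~\ref{tab} contains clock noise only. Because the estimators are explicit, their response to other errors can be bounded directly.

In Eq.~(\ref{six}) we have $gu_0\theta>6.2\times10^{-4}$ s. Timing errors of at most $\epsilon_1$ in the parking orbit and $\epsilon_2$ at lunar distance therefore give
\begin{equation}
|\delta\alpha|\le\frac{3\epsilon_1+2\epsilon_2}{6.2\times10^{-4}~{\rm s}} .
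\end{equation}
A constant link delay cancels, and delay variations of 0.1 ns contribute at most $8.1\times10^{-7}$. The two burn terms of Sec.~\ref{orbit} enter the numerator with unit weight. All the orbit errors together contribute less than $1.2\times10^{-6}$, even with the least favourable signs and a DRO known only to 10 km. Ten times better orbits reduce this bound tenfold. A constant error in the potential of the station cancels.

The holding orbit is more demanding. The total variation of $w$ per revolution is $2(1-\zeta^2)=1.46$. Integrating Eq.~(\ref{estimator}) by parts then bounds the bias by $2.8\times10^{-6}$ per picosecond of timing error, the worst case being an error synchronous with the orbit. By Eq.~(\ref{od}), this corresponds to about $3\times10^{-7}$ per metre of orbit error.

An uncorrected clock shift of magnitude at most $\eta$, beyond offset and drift, biases the parking plan by at most $3\eta/(gu_0)$ and the holding plan by at most $\eta/(u_0\sqrt{V_*})$. These bounds equal $10^{-6}$ for $\eta=2\times10^{-16}$ and $1.3\times10^{-16}$, respectively. They apply to thermal, magnetic and radiation effects, and to any frequency jump caused by a burn. They are tighter than the thermal allowance of $10^{-15}$ in \cite{qin}, and we have not shown that the flight hardware meets them.

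Finally, one may let the same $\alpha$ multiply the potentials of the Sun and the Moon \cite{wolf}. Their difference between satellite and station, divided by $c^2$, is below $0.054\,u_0$ on the DRO and below $0.002\,u_0$ in the parking orbit. The gain $g$ in Eq.~(\ref{six}) then changes by at most 0.11, so $\sigma_\alpha\le2.1\times10^{-6}$. The limit (\ref{nogo}) for the DRO alone becomes $8\times10^{-6}$, or $5.7\times10^{-6}$ with noiseless ground clocks. The DRO alone thus misses the forecast of \cite{qin} in this parametrization too.

\section{Conclusion}\label{concl}

We have shown that a CLEP test of the gravitational redshift needs no prior knowledge of the maser's frequency offset and drift, provided that the measurement starts before the satellite leaves the Earth. With the stated white noise, 12 days in the parking orbit followed by a direct transfer give a statistical uncertainty of $1.8\times10^{-6}$ from six comparisons in 60 days. This halves the earlier calibrated forecast and is better than any fixed Keplerian ellipse allows. Two staggered departures give $1.0\times10^{-6}$ and likewise outperform every pair of fixed ellipses. These advantages over fixed orbits hold when the noise is white over the session, so they do not supersede multi-year forecasts for better clocks with flicker noise \cite{lp}.

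If only the daily stability of the maser is trusted, a holding orbit of eccentricity 0.576 gives $2.5\times10^{-6}$ for every admissible spectrum. In both noise models, the proposed plan is within 14\% of the best possible minimum-fuel schedule. Realizing these statistical uncertainties in flight will require control of environmental clock shifts at the level of $(1\text{--}2)\times10^{-16}$, together with the link and orbit tolerances derived above.

\section*{References}
\begin{thebibliography}{99}

\bibitem{will} C.~M. Will, The confrontation between general relativity and experiment, Living Rev. Relativ. 17 (2014) 4.

\bibitem{gpa} R.~F.~C. Vessot et al., Test of relativistic gravitation with a space-borne hydrogen maser, Phys. Rev. Lett. 45 (1980) 2081.

\bibitem{delva18} P.~Delva et al., Gravitational redshift test using eccentric Galileo satellites, Phys. Rev. Lett. 121 (2018) 231101.

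\bibitem{herrmann} S.~Herrmann et al., Test of the gravitational redshift with Galileo satellites in an eccentric orbit, Phys. Rev. Lett. 121 (2018) 231102.

\bibitem{nosske} I.~Nosske et al., Test of gravitational redshift by optical clocks at different latitudes, arXiv:2611.27588.

\bibitem{savalle} E.~Savalle et al., Gravitational redshift test with the future ACES mission, Class. Quantum Grav. 36 (2019) 245004.

\bibitem{xu} R.~Xu et al., Formulation of testing gravitational redshift based on laser time link between China Space Station and a ground station, arXiv:2605.07216.

\bibitem{focos} A.~Derevianko et al., Fundamental physics with a state-of-the-art optical clock in space, Quantum Sci. Technol. 7 (2022) 044002.

\bibitem{qin25} C.-G. Qin et al., Relativistic formulation for dual one-way Doppler Cancellation Scheme observables for gravitational redshift tests, arXiv:2508.19886.

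\bibitem{qin} C.-G. Qin et al., Preliminary sensitivity study for a gravitational redshift measurement with China's Lunar Exploration Project, Class. Quantum Grav., doi:10.1088/1361-6382/ad4ae2, arXiv:2502.18362.

\bibitem{dro} Y.~Li et al., Gravitational redshift test in a lunar distant retrograde orbit using a compact hydrogen maser, Chin. Phys. Lett. 43 (2026) 031101.

\bibitem{delva15} P.~Delva et al., Test of the gravitational redshift with stable clocks in eccentric orbits: application to Galileo satellites 5 and 6, arXiv:1508.06159.

\bibitem{nunes} N.~Nunes et al., Gravitational redshift test of EEP with RadioAstron from near Earth to the distance of the Moon, Class. Quantum Grav. 40 (2023) 175005.

\bibitem{krisher} T.~P. Krisher, D.~D. Morabito, J.~D. Anderson, The Galileo solar redshift experiment, Phys. Rev. Lett. 70 (1993) 2213.

\bibitem{veritas} F.~De~Marchi et al., Testing the gravitational redshift with an inner solar system probe: the VERITAS case, Phys. Rev. D 107 (2023) 064032.

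\bibitem{sage} G.~M. Tino et al., SAGE: a proposal for a Space Atomic Gravity Explorer, arXiv:1907.03867.

\bibitem{lp} D.~Litvinov, S.~Pilipenko, Testing the Einstein Equivalence Principle with two Earth-orbiting clocks, arXiv:2108.09723.

\bibitem{wolf} P.~Wolf, L.~Blanchet, Analysis of Sun/Moon gravitational redshift tests with the STE-QUEST space mission, Class. Quantum Grav. 33 (2016) 035012.

\bibitem{blanchet} L.~Blanchet, C.~Salomon, P.~Teyssandier, P.~Wolf, Relativistic theory for time and frequency transfer to order $c^{-3}$, Astron. Astrophys. 370 (2001) 320.

\bibitem{duchayne} L.~Duchayne, F.~Mercier, P.~Wolf, Orbit determination for next generation space clocks, arXiv:0708.2387.

\bibitem{barnes} J.~A. Barnes et al., Characterization of frequency stability, IEEE Trans. Instrum. Meas. IM-20 (1971) 105.

\bibitem{kay} S.~M. Kay, Fundamentals of Statistical Signal Processing: Estimation Theory, Prentice Hall, 1993, ch.~4.

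\end{thebibliography}

\end{document}
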